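# Cell data and exceptional values for diagram algebras on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transfer matrices of Potts and loop models with layer graph $G$ lie in subalgebras of the partition and Brauer algebras, which are Temperley–Lieb algebras when $G$ is a path. We prove that their Jones–Wenzl projectors exist at every complex parameter outside a disc whose radius is linear in the maximum degree of $G$ and independent of its size. For hypercubic lattices of dimension three or more, and for much more general graphs, this determines the algebras outside the disc up to Morita equivalence. We also construct table data, and decide for which graphs the Potts algebra is cellular over $\mathbb Z[Q]$.

## Introduction

The cellular algebras of Graham and Lehrer [9] and the tabular algebras of Green [10] describe a diagram algebra one layer at a time. Green and Martin [11] showed how to pass from table data to cell data for the Temperley–Lieb, Jones, Brauer and walled Brauer algebras. In applications the next task is to find the *exceptional values*, meaning the complex parameters at which the algebra is not semisimple, and to describe the algebra there.

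In statistical mechanics these families belong to two extreme cases: planar lattices and mean field models. A lattice of dimension three or more leads to algebras attached to a graph $G$, its transfer matrix layer. These are the *Potts algebra* $D_G(Q)$ of Martin and Saleur [17] and its analogue for loop models, the *loop algebra* $L_G(\delta)$. Martin and Saleur asked for the exceptional values of $D_G(Q)$ in higher dimensions, and found them in the mean field case [18]. The problem for the cubic lattice was taken up in [6], and the algebras were later described as "extremely intractable" [1].

This paper solves the problem outside a disc that does not grow with the lattice. Let $G$ be a 2-connected graph, not a cycle, with $n$ vertices and maximum degree $\Delta$. Theorem 4.3.2 shows that
$$
|Q|\ge 9\Delta\quad\Longrightarrow\quad D_G(Q)\text{ is Morita equivalent to }\mathbb C\times P^{\Gamma}_{n-1}(Q).
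$$
Here $P^\Gamma_{n-1}(Q)$ is the partition algebra with its permutation diagrams restricted to an explicit group $\Gamma$. The exceptional values are therefore $0,1,\dots,2n-4$, together with some algebraic integers all of whose conjugates have modulus less than $9\Delta$. For the cubic lattice the radius is $36$. All decomposition numbers outside the disc follow. Theorem 5.2.1 is the corresponding result for loop algebras, with radius $4(\Delta-1)$ and with a Brauer or walled Brauer algebra in place of the partition algebra.

Linear growth in $\Delta$ is best possible. Sums of $d$ Beraha numbers are exceptional for the lattice of dimension $d+1$, and they fill $[0,4d]$ densely. Moreover, exceptional values of Potts algebras need not be real (§4.4). We do not classify the exceptional values inside the disc.

Both theorems come from our main result, Theorem 2.2.1, which locates the poles of a Jones–Wenzl projector in terms of the commutation graph of the generators. We also give a table datum for the Potts algebra of every connected graph (Theorem 4.1.2) and an exact criterion for it to be cellular (Theorem 4.2.3).

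## Diagram Algebras and Lattice Models

A diagram of $D_G(Q)$ records which boundary points are connected in a bond configuration on a long cylinder with cross-section $G$. Its propagating lines behave like tokens sliding on $G$. On a path the tokens cannot pass one another, and on a cycle they can only rotate. On most other graphs a single empty vertex lets them be permuted almost freely.

Dasmahapatra and Martin [6] used this picture to filter $D_G(Q)$ by propagating number and to label its generic simple modules. They found the layer groups and half-diagrams for rectangular grids and certain theta graphs. They also proved that each positive integer is eventually exceptional along such families. As far as we know, no upper bound independent of the size of the grid was available for the other exceptional values.

The freedom provided by one empty vertex implies that $D_G(Q)$ differs from a mean field algebra through just one simple module, on which every generator acts as zero. The question is when this module splits off, that is, when there is a Jones–Wenzl projector. On a path, Wenzl's recursion answers this. On a general graph we have no such scalar recursion, and for complex $Q$ there is no Hilbert space to work in.

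We use positivity of a different kind. The coefficients of the projector are power series with non-negative coefficients. For Temperley–Lieb algebras, expansions of this sort are due to Brannan and Collins [3]. The projector thus defines a measure on diagrams, and its defining equations give the hypotheses of the lopsided Lovász local lemma. Shearer's argument [22, 21] then bounds the total mass and excludes poles.

The conclusion resembles Sokal's linear bound for chromatic roots [23], and a connection with chromatic roots was already suggested in [18]. Quantum versions of the local lemma [2, 20] address a different question, namely whether orthogonal projections on a Hilbert space have a common null vector.

## 1. Table data and local data

### 1.1 Table data

We need only the case of [10] in which the hypergroups are groups. Let $R$ be $\mathbb Z[\delta]$ or its subring $\mathbb Z[Q]$, where $Q=\delta^2$.

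**Definition 1.1.1.** A *table datum* for an $R$-algebra $A$ consists of a finite chain $\Lambda$, finite sets $M(\lambda)$ and finite groups $\Gamma_\lambda$ for $\lambda\in\Lambda$, and a basis
$$\{C^g_{h,h'}:\lambda\in\Lambda,\ h,h'\in M(\lambda),\ g\in\Gamma_\lambda\}$$
containing $1$, such that:

- **(T1)** the map $C^g_{h,h'}\mapsto C^{g^{-1}}_{h',h}$ defines an anti-automorphism $*$;
- **(T2)** for $a\in A$ we have $aC^g_{h,h'}\equiv\sum_{h''}C^{\,r_a(h'',h)g}_{h'',h'}$ modulo lower layers, where $r_a(h'',h)\in R\Gamma_\lambda$ does not depend on $g$ or $h'$.

Here $C$ is extended linearly in its upper index.

After specialization to $\mathbb C$, each simple $\mathbb C\Gamma_\lambda$-module $U$ gives a *standard module* $W(\lambda,U)=\bigoplus_h h\otimes U$, on which $a$ acts by the matrix $r_a$.

**Theorem 1.1.2** ([10, Theorem 2.1.1]; [11, Theorem 2.2.1]). *Suppose that each $\mathbb Z\Gamma_\lambda$ is cellular with respect to inversion. Then $A$ is cellular with respect to $*$. A cellular basis consists of the $C^c_{h,h'}$, with $c$ in a cellular basis of $\mathbb Z\Gamma_\lambda$.*

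The hypothesis holds for direct products of symmetric groups [11, Examples 1.1.3 and 1.1.6]. The references work over $\mathbb Z[v,v^{-1}]$, where $\delta=v+v^{-1}$. The change of basis is defined over $\mathbb Z$, so the theorem also holds over $R$.

### 1.2 Local data

**Definition 1.2.1.** A *local datum* for a $\mathbb C[\delta]$-algebra $A$ is a tuple $(\mathcal M,S,u,*)$ as follows.

- **(L1)** $\mathcal M$ is a finite monoid generated by a set $S$ of idempotents different from $1$, and $\{u_x:x\in\mathcal M\}$ is a basis of $A$ with $u_1=1$.
- **(L2)** For $s\in S$ and $x\in \mathcal M$, we have $u_su_x=\delta u_x$ if $sx=x$, and $u_su_x=u_{sx}$ otherwise.
- **(L3)** $*$ is a linear involutory anti-automorphism fixing $u_s$ for each $s\in S$.

Put $\operatorname{Des}(x)=\{s\in S:sx=x\}$. This set is empty exactly when $x=1$. If $x=s_1\cdots s_r$ is a shortest expression, then $u_x=u_{s_1}\cdots u_{s_r}$. Hence the span $J$ of the $u_x$ with $x\ne1$ is the $*$-stable ideal generated by the $u_s$. We keep the name $J$ after a change of scalars.

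**Definition 1.2.2.** Let $K$ be a field that is a $\mathbb C[\delta]$-algebra. A *Jones–Wenzl projector* of $K\otimes A$ is an element $f\in1+J$ with $Jf=0$.

If $f$ exists then $f^*J=0$, so $f=f^*f=f^*$. Thus $f$ is a central idempotent and $K\otimes A=Kf\times J$. If $K\otimes A$ is semisimple then $J$ has an identity element, so $f$ exists.

**Lemma 1.2.3.** *A Jones–Wenzl projector exists over $\mathbb C(\delta)$.*

*Proof.* Let $H=\sum_{s\in S}u_s$. Left multiplication by $H$ on $J$ has matrix $\delta D+N$, where $N$ is constant and $D$ is diagonal with entries $|\operatorname{Des}(x)|>0$. This matrix is invertible over $\mathbb C(\delta)$. So $HJ=J$, and applying $*$ gives $JH=J$. Choose $y\in J$ with $Hy=H$. Then $J(1-y)=JH(1-y)=0$. ∎

## 2. Jones–Wenzl projectors

Throughout §2, $A$ has a local datum and $f=\sum_xz_xu_x$ is its projector over $\mathbb C(\delta)$. A *pole* of $f$ is a value of $\delta$ at which some $z_x$ has a pole. At every other value, $f$ specializes to a Jones–Wenzl projector.

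### 2.1 Positivity

**Lemma 2.1.1.** *Put $t=-1/\delta$. Then $z_1=1$, and*
$$
z_x=t\sum_{y\ne x,\ sy=x}z_y\qquad\text{for every }s\in\operatorname{Des}(x).\tag{1}
$$
*Each $z_x$ is a power series in $t$ with non-negative integer coefficients. The poles of $f$ are algebraic integers, and their conjugates are also poles.*

*Proof.* Equation (1) says that the coefficient of $u_x$ in $u_sf$ is zero. Choose one $s\in \operatorname{Des}(x)$ for each $x\neq1$. The resulting equations have the form $z=e+tNz$, where $N$ is a non-negative integer matrix and $e$ is the coordinate vector of $1$. Hence
$$z=\sum_{m\ge0}t^mN^me=\delta(\delta+N)^{-1}e,$$
and all the assertions follow. ∎

### 2.2 The main result

Call $s,s'\in S$ *neighbours* if $ss'\neq s's$, and let $N(s)$ be the set of neighbours of $s$. Given positive numbers $\alpha_s$ and a subset $T\subseteq S$, put
$$I_T=\sum_{F}\ \prod_{s\in F}(-\alpha_s),$$
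where $F$ runs over the subsets of $T$ whose elements commute pairwise. Then $I_\emptyset=1$, and for $s\notin T$ we have
$$I_{T\cup\{s\}}=I_T-\alpha_sI_{T\setminus N(s)}.\tag{2}$$

A *gauge* is a family of positive numbers $(\beta_s)_{s\in S}$ for which there is a function $w:\mathcal M\to\mathbb R_{>0}$ satisfying $w(1)=1$ and $w(sx)=\beta_sw(x)$ whenever $sx\ne x$. The family $\beta_s=1$ is always a gauge.

**Theorem 2.2.1.** *Let $(\beta_s)$ be a gauge and let $\rho>0$. Suppose there are numbers $\alpha_s\ge\beta_s/(\rho+\beta_s)$ such that $I_T>0$ for all $T\subseteq S$. Then $f$ has no pole with $|\delta|\ge\rho$.*

*Proof.* Let $r>0$ be the least radius of convergence of the series $z_x(t)$, and suppose for a contradiction that $r\le1/\rho$. Fix a real $t$ with $0<t<r$. By Lemma 2.1.1 the numbers $\mu(x)=w(x)z_x(t)$ are non-negative, and
$$\mu(x)=t\beta_s\sum_{y\ne x,\ sy=x}\mu(y)\qquad(s\in\operatorname{Des}(x)).\tag{3}$$
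For $T\subseteq S$, let $m(T)$ be the sum of $\mu(x)$ over all $x$ with $\operatorname{Des}(x)\cap T=\emptyset$.

Let $s\notin T$ and put $T'=T\setminus N(s)$. Sum (3) over those $x$ for which $\operatorname{Des}(x)$ contains $s$ and misses $T'$. The left side is
$$a=m(T')-m(T'\cup\{s\}).$$
Each $y$ occurs at most once on the right side, and satisfies $s\notin\operatorname{Des}(y)$. Moreover $\operatorname{Des}(y)$ misses $T'$. Indeed, if $s'\in T'$ and $s'y=y$, then $s'(sy)=s(s'y)=sy$, contrary to the choice of $x=sy$. Therefore
$$a\le t\beta_s\,m(T'\cup\{s\})=t\beta_s\,(m(T')-a).$$
Since $t<1/\rho$, this gives $a\le\alpha_sm(T')$. We also have $m(T)-m(T\cup\{s\})\le a$, because $T'\subseteq T$. Hence
$$m(T\cup\{s\})\ge m(T)-\alpha_s\,m(T').\tag{4}$$

Following Shearer, we show by induction on $|T|$ that
$$m(T\cup\{s\})/I_{T\cup\{s\}}\ge m(T)/I_T .$$
The inductive hypothesis gives $m(T')/I_{T'}\le m(T)/I_T$. Then (4) and (2) give
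$$m(T\cup\{s\})\ge\frac{m(T)}{I_T}\,(I_T-\alpha_sI_{T'})=\frac{m(T)}{I_T}\,I_{T\cup\{s\}},$$
as required.

It follows that $m(\emptyset)\le m(S)/I_S$, and $m(S)=\mu(1)=1$. The series have non-negative coefficients, so
$$\sum_xw(x)\,|z_x(t)|\le 1/I_S\qquad\text{for all complex }t\text{ with }|t|<r .$$
But one of the rational functions $z_x$ has a pole on the circle $|t|=r$. This contradiction shows that $r>1/\rho$. ∎

### 2.3 Two estimates

**Lemma 2.3.1.** *Let $G=(V,E)$ be a graph with all degrees at most $\Delta$, where $\Delta\ge2$. In each of the following cases, $I_T>0$ for all $T\subseteq S$.*

(i) *$S=E$, two edges are neighbours when they meet, and $\alpha_s=1/(4\Delta-3)$.*

(ii) *$S=V\sqcup E$, the neighbour relation is incidence, $\alpha_s=3/10$ on $V$, and $\alpha_s=4/(15\Delta)$ on $E$.*

*Proof.* In (i) we have $I_T=\sum_km_k(-\alpha)^k$, where $m_k$ counts the matchings of size $k$ in $T$. By the Heilmann–Lieb theorem [13], the zeros of this polynomial in $\alpha$ are real and at least $1/(4\Delta-4)$.

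For (ii), put $a_s=3/5$ on $V$ and $a_s=2/(3\Delta)$ on $E$. We prove two statements for $s\notin T$ by induction on $|T|$: that $I_{T\cup\{s\}}>0$, and that $I_{T\cup\{s\}}\ge(1-a_s)I_T$ if some neighbour of $s$ lies outside $T$.

Remove the neighbours of $s$ from $T$ one at a time. Each of them has the neighbour $s$ outside $T$, so the inductive hypothesis and (2) give
$$1-\frac{I_{T\cup\{s\}}}{I_T}\le\alpha_s\prod_{s'\in T\cap N(s)}(1-a_{s'})^{-1}.$$
If $s\in V$ and there are at most $\Delta-1$ factors, the right side is at most $\frac3{10}e^{2/3}<\frac35$. With $\Delta$ factors it is less than $\frac9{10}$. If $s\in E$, it is at most $2/(3\Delta)$ when there is at most one factor, and it is $5/(3\Delta)<1$ when there are two. ∎

## 3. Diagram algebra preliminaries

From now on $G=(V,E)$ is a connected simple graph with $n\ge3$ vertices and maximum degree $\Delta$.

### 3.1 Partition diagrams

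A *diagram* is a set partition of $V\sqcup V'$, where the top row is $V$ and the bottom row $V'$ is a copy of $V$. The monoid product $xy$ is formed by stacking $x$ on $y$ and discarding the components confined to the middle row. In the partition algebra $P_n(Q)$, each discarded component contributes a factor $Q$. The diagrams whose blocks all have size two span the Brauer algebra $B_n(\delta)$, in which the factor is $\delta$. Products of diagrams below are monoid products unless we say otherwise.

The map $*$ exchanges the rows. We write $|x|$ for the number of blocks of $x$. A block is *propagating* if it meets both rows, and the *rank* of $x$ is the number of such blocks. The *top half* of $x$ is the induced partition of $V$ with the propagating blocks marked. The *bottom half* of $x$ is the top half of $x^*$.

The following diagrams have the blocks shown, together with $\{l,l'\}$ for all other $l$:
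$$p_i:\ \{i\},\{i'\};\qquad b_{ij}:\ \{i,j,i',j'\};\qquad e_{ij}:\ \{i,j\},\{i',j'\}.$$

**Definition 3.1.1.** The *Potts algebra* $D_G(Q)\subseteq P_n(Q)$ is the span of the monoid $\mathcal D_G$ generated by $S=\{p_i:i\in V\}\cup\{b_{ij}:ij\in E\}$. The *loop algebra* $L_G(\delta)\subseteq B_n(\delta)$ is the span of the monoid $\mathcal L_G$ generated by $S=\{e_{ij}:ij\in E\}$.

A shortest word for a diagram produces no discarded components, so these are also the unital subalgebras generated by $S$.

### 3.2 Existence of the projector

**Theorem 3.2.1.** *The complex algebra $D_G(Q)$ has a Jones–Wenzl projector whenever $|Q|\ge9\Delta$. The complex algebra $L_G(\delta)$ has one whenever $|\delta|\ge4(\Delta-1)$.*

*Proof.* For the loop algebra, $u_x=x$ defines a local datum. Apply Theorem 2.2.1 and Lemma 2.3.1(i) with $\beta_s=1$ and $\rho=4(\Delta-1)$.

For the Potts algebra, put $Q=\delta^2$ and $u_x=\delta^{\,n-|x|}x$. Thus $u_{p_i}=\delta^{-1}p_i$ and $u_{b_{ij}}=\delta b_{ij}$.

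If $\{i\}$ is a block of $x$, then $p_ix=x$ and one component is discarded. Otherwise $|p_ix|=|x|+1$ and none is discarded. Similarly, either $b_{ij}x=x$ or $|b_{ij}x|=|x|-1$, and no component is discarded in either case. This proves (L2), so the $\mathbb C[\delta]$-span of the $u_x$ is an algebra with a local datum. At any $\delta\ne0$ it specializes to $D_G(\delta^2)$.

The same count shows that $w(x)=\beta^{|x|-n}$ gives a gauge, with $\beta_{p_i}=\beta$ and $\beta_{b_{ij}}=\beta^{-1}$. Take $\rho=3\sqrt\Delta$ and $\beta=3\rho/7$. Then
$$\frac{\beta}{\rho+\beta}=\frac3{10},\qquad\frac{\beta^{-1}}{\rho+\beta^{-1}}<\frac1{\beta\rho}=\frac7{27\Delta}<\frac4{15\Delta}.$$
The pairs of neighbours are the pairs $p_i,b_{ij}$, so Theorem 2.2.1 and Lemma 2.3.1(ii) apply. ∎

### 3.3 Passing to a corner

Let $A$ be either algebra, let $\mathcal M$ be its monoid, and fix $o\in S$. Neighbours $s,s'$ satisfy $ss's=s$, and the neighbour graph is connected. Multiplying the generators along a path from $s$ to $o$ therefore gives $a_s\in s\mathcal Mo$ with
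$$a_sa_s^*=s,\qquad a_s^*a_s=o.$$

**Lemma 3.3.1.** (i) *A diagram $x\neq1$ lies in $\mathcal M$ if and only if there are $s,s'\in S$ with $sxs'=x$ and $a_s^*xa_{s'}\in o\mathcal Mo$.*

(ii) *Specialize the parameter to a non-zero complex number, and let $\varepsilon$ be the non-zero idempotent multiple of $o$. Then $L\mapsto\varepsilon L$ is a bijection from the simple $A$-modules other than $A/J$ to the simple $\varepsilon A\varepsilon$-modules. For these $L$ and every finite-dimensional module $W$, we have $[W:L]=[\varepsilon W:\varepsilon L]$.*

(iii) *If in addition $A$ has a Jones–Wenzl projector, then $A$ is Morita equivalent to $\mathbb C\times\varepsilon A\varepsilon$.*

*Proof.* For (i), if $x\in\mathcal M$, take the first and last letters of a word for $x$. Conversely, $x=a_s(a_s^*xa_{s'})a_{s'}^*$.

Since $s=a_soa_s^*$, we have $J=A\varepsilon A$. Part (ii) is then the usual property of truncation by an idempotent. In (iii) we have $A=\mathbb Cf\times J$, and the unital algebra $J=J\varepsilon J$ is Morita equivalent to $\varepsilon J\varepsilon=\varepsilon A\varepsilon$. ∎

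We regard $o\mathcal Mo$ as a monoid of diagrams on fewer vertices by deleting the two non-propagating blocks of $o$. After dividing diagrams by the parameter, this identifies $\varepsilon A\varepsilon$ with a subalgebra of $P_{n-1}(Q)$ or $B_{n-2}(\delta)$.

## 4. Tabularity and exceptional values of Potts algebras

### 4.1 The table datum

Place labelled tokens on distinct vertices of $G$. A *slide* moves one token along an edge to an empty vertex. Since $G$ is connected, any $k$-subset can be moved to any other by slides. Fix a $k$-subset $K_k$, and let $\Gamma_k$ be the group of its permutations that are realized by slides.

A *partial permutation* is a diagram whose blocks are singletons or pairs $\{i,j'\}$. We view such a pair as carrying a token from $j$ to $i$. Put $\epsilon_K=\prod_{i\notin K}p_i$ and $\epsilon_k=\epsilon_{K_k}$.

**Lemma 4.1.1.** *A partial permutation lies in $\mathcal D_G$ if and only if it is realized by slides.*

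*Proof.* The slide from $j\in K$ to a neighbour $i\notin K$ is the diagram $p_jb_{ij}\epsilon_K$. This proves one direction.

For the converse we must allow for propagating lines that double back. Take a word for the diagram, add a factor $1$ at each end, and number the factors $1,\dots,L$ from the bottom. Form a graph on $V\times\{0,\dots,L\}$ by joining $(i,l-1)$ to $(i,l)$ through a midpoint at level $l-\frac12$, unless factor $l$ is $p_i$. If factor $l$ is $b_{ij}$, identify the midpoints belonging to $i$ and $j$.

The propagating blocks give simple paths from level $0$ to level $L$, lying in distinct components. These paths meet the extreme levels only at their ends.

We claim that the paths can be traversed simultaneously, with backtracking allowed, so that all the travellers are always at the same level. This is the mountain climbing argument [8]. For two walks, form the graph of pairs of positions at equal levels, joining two pairs when both positions change by one step. The initial and final pairs have degree $1$, and every other pair has degree $0$, $2$ or $4$. So a simple path joins the initial pair to the final pair. Treat it as a single walk and repeat with the next traveller.

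Between successive visits to integer levels, at most one traveller changes its coordinate in $V$. It does so from $i$ to $j$, through the identified midpoint of a factor $b_{ij}$. No other traveller is then at $j$, since both $(j,l-1)$ and $(j,l)$ lie in the component of the first one. Projecting to $V$ gives the required slides. ∎

Let $M(k)$ be the set of top halves of the elements of rank $k$ in $\mathcal D_G$. For each $h\in M(k)$, choose $c_h\in\mathcal D_G\epsilon_k$ with top half $h$. To find one, take $x\in\mathcal D_G$ with top half $h$, and let $K$ consist of one bottom vertex from each propagating block. Then multiply $x\epsilon_K$ on the right by slides from $K_k$ to $K$.

**Theorem 4.1.2.** *The elements $C^g_{h,h'}=c_h\,g\,c_{h'}^*$, for $0\le k\le n$, $h,h'\in M(k)$ and $g\in\Gamma_k$, list the elements of $\mathcal D_G$ without repetition. They form a table datum for $D_G(Q)$ over $\mathbb Z[Q]$.*

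*Proof.* We have $c_h^*c_h=\epsilon_k$. A diagram $x$ with halves $h$ and $h'$ equals $c_hgc_{h'}^*$ for a unique permutation $g$ of $K_k$, namely $g=c_h^*xc_{h'}$. By Lemma 4.1.1, $x\in\mathcal D_G$ if and only if $g\in\Gamma_k$.

Axiom (T1) is clear. For $y\in\mathcal D_G$, the algebra product of $y$ and $c_h$ either has lower rank, or equals $Q^mc_{h''}g''$ with $m$, $h''$ and $g''\in\Gamma_k$ depending only on $y$ and $h$. This gives (T2). ∎

### 4.2 The groups and cellularity

The group $\Gamma_n$ is trivial. For 2-connected graphs, $\Gamma_{n-1}$ is given by Wilson's theorem on the fifteen puzzle.

**Theorem 4.2.1** (Wilson [25]). *Let $G$ be 2-connected. If $G$ is a cycle, then $\Gamma_{n-1}$ is cyclic of order $n-1$. For one non-bipartite graph $\theta_0$ on seven vertices, it is $PGL_2(5)\cong\mathcal S_5$, acting 3-transitively. In all other cases it is the alternating group $\mathcal A_{n-1}$ if $G$ is bipartite, and $\mathcal S_{n-1}$ otherwise.*

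For general $G$, the group $\Gamma_{n-1}$ is the direct product of these groups over the maximal 2-connected subgraphs $B$ (compare [6, Proposition 3]). Indeed, the closed walks of the empty vertex are generated by walks that go to the nearest vertex $v_B$ of some $B$, make a circuit in $B$, and return the same way. Such a walk permutes only $B\setminus\{v_B\}$, and these sets are disjoint.

The next result is essentially contained in [14]. We include a short proof in the style of graph braid groups [7].

**Proposition 4.2.2.** *If $G$ is not a cycle and $k\le n-2$, then $\Gamma_k$ is generated by transpositions. It is therefore a direct product of symmetric groups.*

*Proof.* Assume $k\ge1$. For a connected graph $H$, let $X_k(H)$ be the 2-complex whose vertices are the $k$-subsets of vertices of $H$ and whose edges are the slides. Its faces are the squares formed by slides along two disjoint edges, and the hexagons formed by two tokens moving on a subgraph $K_{1,3}$. A square induces the identity permutation and a hexagon induces a transposition.

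Let $lm$ be an edge such that either $l$ is a leaf or $H-lm$ is connected. The slides along $lm$ are indexed by the $(k-1)$-subsets of $V(H)\setminus\{l,m\}$. Call two vertices of this set *close* if they are adjacent, or both adjacent to $l$, or both adjacent to $m$. The closeness graph is connected. If two indices differ by replacing a vertex with a close one, the two slides lie on a face containing no other slide along $lm$. So in generating $\pi_1X_k(H)$ we need only one slide along $lm$, and we may choose it freely.

If $H$ is a tree with leaf $l$, the cells avoiding $lm$ form $X_k(H-l)\sqcup X_{k-1}(H-l)$. By induction, $X_k(H)$ is simply connected. If instead $H-lm$ is connected, then $\pi_1X_k(H)$ is generated by $\pi_1X_k(H-lm)$ and any one loop using $lm$ exactly once.

We may now assume that $G$ is not a tree. Start from a spanning tree with a vertex of degree at least $3$, and add the remaining edges one at a time. When $lm$ is added, let $C$ be a shortest cycle through it in the current graph. This cycle has no chord, so some vertex $z\notin C$ is adjacent to a vertex $y\in C$.

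If $k-1$ tokens fit outside $C$, choose the loop in which the remaining token travels round $C$. It induces the identity.

Otherwise fill every vertex outside $C$, and choose the loop that advances each token on $C$ to the place of the next. There are at least two empty vertices on $C$. So any token on $C$ can be brought to $y$ with both neighbours of $y$ on $C$ empty, and a hexagon then exchanges it with the token at $z$. The rotation is a product of these transpositions. ∎

**Theorem 4.2.3.** *The algebra $D_G(Q)$ is cellular over $\mathbb Z[Q]$, with respect to some anti-automorphism, if and only if each maximal 2-connected subgraph of $G$ either is a triangle or is neither bipartite nor a cycle. In that case Theorems 1.1.2 and 4.1.2 give a cell datum.*

*Proof.* If the condition holds, every $\Gamma_k$ is isomorphic to a product of symmetric groups, and Theorem 1.1.2 applies.

Conversely, a cellular algebra over a field has absolutely irreducible simple modules [9, Theorem 3.4]. This property passes to quotients and to corners. Over $F=\mathbb Q(Q)$, the algebra $F\Gamma_{n-1}$ is a corner of the quotient of $D_G(Q)$ by the diagrams of rank at most $n-2$. So all characters of $\Gamma_{n-1}$ must be rational.

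If the condition fails, $\Gamma_{n-1}$ has a direct factor that is cyclic of order at least $3$ or is $\mathcal A_m$ with $m\ge4$. The cyclic group has an irrational character.

For $\mathcal A_m$, a partition of $m$ into $r$ distinct odd parts with product $P$ gives character values involving $\sqrt{(-1)^{(m-r)/2}P}$, by Frobenius' formula. For odd $m$ use $(m)$, or $(m-4,3,1)$ if $m$ is a square. For even $m$ use $(m-1,1)$, or $(m-3,3)$ if $m-1$ is a square. In each case the square root is not rational. ∎

### 4.3 Exceptional values outside the disc

For $\Gamma\le\mathcal S_m$, let $P_m^\Gamma(Q)=\mathbb C\Gamma\oplus I$, where $I$ is the ideal of $P_m(Q)$ spanned by the diagrams of rank less than $m$.

**Lemma 4.3.1.** *Let $G$ be 2-connected and not a cycle. Let $Q\ne0$, let $v\in V$, and put $\varepsilon=p_v/Q$. Then $\varepsilon D_G(Q)\varepsilon\cong P^\Gamma_{n-1}(Q)$, where $\Gamma=\Gamma_{n-1}$.*

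*Proof.* By Lemma 4.1.1, the permutations in the corner monoid form $\Gamma$, which is 2-transitive by Theorem 4.2.1. The corner monoid contains every $p_i$ with $i\ne v$ and at least one $b_{ij}$. Conjugating by $\Gamma$, it contains every $b_{ij}$ with $i,j\neq v$. So it contains the Potts monoid of the complete graph on $n-1\ge3$ vertices.

For that graph and $k<n-1$, the sliding group is $\mathcal S_k$. Every half-diagram with $k$ marked blocks occurs, as we see by applying elements $b_{ij}$ to a suitable $\epsilon_K$. By Theorem 4.1.2, all diagrams of rank less than $n-1$ occur. ∎

**Theorem 4.3.2.** *Let $G$ be 2-connected and not a cycle, and let $\Gamma$ be the group given by Theorem 4.2.1.*

(i) *If $|Q|\ge9\Delta$, then $D_G(Q)$ is Morita equivalent to $\mathbb C\times P^\Gamma_{n-1}(Q)$.*

(ii) *The integers $0,1,\dots,2n-4$ are exceptional for $D_G$. Every other exceptional value is an algebraic integer, all of whose conjugates have modulus less than $9\Delta$.*

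*Proof.* Part (i) follows from Theorem 3.2.1 and Lemmas 3.3.1 and 4.3.1.

The algebra $P^\Gamma_m(Q)$ is semisimple exactly when $I$ is a semisimple algebra with identity, and this condition does not involve $\Gamma$. It is known that $P_m(Q)$ is semisimple exactly when $Q\notin\{0,1,\dots,2m-2\}$; see [18, 15, 12].

Corners of semisimple algebras are semisimple, so $1,\dots,2n-4$ are exceptional. So is $0$, where the ideal of rank $0$ diagrams has square zero. At any other value the corner is semisimple. If such a value $Q=\delta^2$ is exceptional, then $\delta$ is a pole of the projector, by Lemma 3.3.1(iii). Now apply Lemma 2.1.1 and the bound on poles obtained in the proof of Theorem 3.2.1. ∎

*Remark 4.3.3.* This determines the decomposition numbers for $|Q|\ge9\Delta$. For $k<n$ the standard module $W=W(k,U)$ satisfies $JW=W$. The projector therefore kills $W$, and $A/J$ is not a composition factor.

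If $k=n-1$, then $\varepsilon W=U$ is simple. If $k\le n-2$, then $\varepsilon W$ is the restriction of the corresponding standard module of $P_{n-1}(Q)$, whose composition factors were found by Martin [15]. The factors not killed by $I$ remain simple and distinct on restriction. The others are restricted from $\mathcal S_{n-1}$ to $\Gamma$.

For $0<|Q|<9\Delta$, Lemma 3.3.1(ii) still gives every decomposition number except the multiplicities of $A/J$.

### 4.4 Exceptional values inside the disc

**Proposition 4.4.1.** *Every eigenvalue of the signless Laplacian $(c_i)\mapsto\big(\sum_{j:\,ij\in E}(c_i+c_j)\big)$ of $G$ is exceptional for $D_G$.*

*Proof.* The module $W=W(n-1,\mathrm{triv})$ has as a basis the top halves $h_i$ and $h_{ij}$ of the generators. The action is
$$p_ih_i=Qh_i,\qquad p_ih_{ij}=h_i,\qquad b_{ij}h_i=b_{ij}h_{ij}=h_{ij},$$
and all other products are zero. Thus $JW=W$, so a Jones–Wenzl projector would act as zero on $W$.

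If $c$ is an eigenvector with eigenvalue $Q$, then $J$ kills the non-zero vector $\sum_ic_ih_i-\sum_{ij\in E}(c_i+c_j)h_{ij}$. A projector would fix this vector, so none exists. ∎

**Example 4.4.2.** Let $G$ be the box $\{1,\dots,L\}^d$, which is the layer of a lattice of dimension $d+1$. The eigenvalues are
$$4\cos^2\frac{\pi k_1}{2L}+\dots+4\cos^2\frac{\pi k_d}{2L},\qquad1\le k_j\le L.$$
As $L$ varies they are dense in $[0,4d]$, while $\Delta=2d$ for $L\ge3$. So the constant $9$ in Theorem 4.3.2 cannot be replaced by any number below $2$.

**Proposition 4.4.3.** *The Potts algebra of the complete bipartite graph $K_{2,5}$ has non-real exceptional values.*

*Proof.* Let $Q\notin\mathbb Z$. Let $Y$ be the $P_7(Q)$-module spanned by the partitions of $V$, with the invariant form $\langle x,y\rangle=Q^{|x\vee y|}$. Identify $x$ with the indicator function of its coarsenings. Then $Y$ is the space of functions on partitions, and
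$$\langle\phi,\psi\rangle=\sum_\pi(Q)_{|\pi|}\,\phi(\pi)\psi(\pi),\qquad(Q)_j=Q(Q-1)\cdots(Q-j+1).$$
This form is non-degenerate. Let $Z$ be the subspace killed by $J$. If a projector exists, then $Y=Z\oplus JY$ orthogonally. The form is then non-degenerate on $Z$, and hence on the subspace of $\mathcal S_5$-invariants of $Z$.

The operator $b_{ij}$ multiplies $\phi$ by the indicator that $i$ and $j$ share a block. Suppose that $\pi$ induces $r$ blocks on $V\setminus\{i\}$. Let $\pi_B$ be obtained by moving $i$ to one such block $B$, and $\pi_0$ by making $i$ a singleton. Checking on indicator functions gives
$$(p_i\phi)(\pi)=\sum_B\phi(\pi_B)+(Q-r)\phi(\pi_0).$$
Write $\phi(\pi)=(-1)^{|\pi|}c(\pi)/(Q)_{|\pi|}$. Then $\phi\in Z$ if and only if $c$ is supported on partitions into independent sets and $c(\pi_0)=\sum_Bc(\pi_B)$ for all $i$ and $\pi$. Also $\langle\phi,\phi\rangle=\sum_\pi c(\pi)^2/(Q)_{|\pi|}$.

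For $K_{2,5}$, the equations say that $c$ takes the same value whether the side of size two is split or not. If $c$ is invariant, it depends only on the type of the partition of the other side. The solutions have two parameters $\xi,\eta$:

| type | $5$ | $41$ | $32$ | $311$ | $221$ | $2111$ | $1^5$ |
|---|---|---|---|---|---|---|---|
| number | 1 | 5 | 10 | 10 | 15 | 10 | 1 |
| $c$ | $\xi$ | $\xi$ | $\eta$ | $\xi+\eta$ | $2\eta$ | $\xi+5\eta$ | $4(\xi+5\eta)$ |

Put $w_j=(Q)_4\big(1/(Q)_{j+1}+1/(Q)_{j+2}\big)$, so that
$$(w_1,\dots,w_5)=\Big((Q-1)(Q-3),\ Q-2,\ \frac{Q-3}{Q-4},\ \frac1{Q-5},\ \frac1{(Q-4)(Q-6)}\Big).$$
Then $(Q)_4\langle\phi,\phi\rangle$ equals
$$(w_1+5w_2)\xi^2+(10w_2+60w_3)\eta^2+10w_3(\xi+\eta)^2+(10w_4+16w_5)(\xi+5\eta)^2 .$$
The determinant of this quadratic form is $10Q\,g(Q)\big/\big((Q-4)^2(Q-5)(Q-6)\big)$, where
$$g(Q)=Q^6-13Q^5+60Q^4-122Q^3+106Q^2-19Q-14 .$$
So every non-integer root of $g$ is exceptional.

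A real polynomial with only real roots satisfies $g'^2\ge gg''$ on $\mathbb R$. At $Q=3/2$ we have $g=43/64$, $g'=2$ and $g''=67/8$, and the inequality fails. ∎

## 5. Tabularity and exceptional values of loop algebras

If $G$ is a path then $L_G(\delta)$ is the Temperley–Lieb algebra, and if $G$ is a cycle it lies in Jones' annular algebra. If $G$ is bipartite with colour classes of sizes $r$ and $s$, it lies in the walled Brauer algebra $B_{r,s}(\delta)$.

Call $G$ *branched* if it is 2-connected, is not a cycle, and, when bipartite, has a vertex of degree at least $3$ in each colour class. The boxes of Example 4.4.2 are branched for $d\ge2$ and $L\ge3$.

### 5.1 The corner

Cover an edge of $G$ with a domino and put tokens on all the other vertices. A *move* pivots the domino from $uv$ to $vw$ and transfers the token at $w$ to $u$. This is the effect of the diagram $e_{vw}e_{uv}$ on propagating lines. Hence each sequence of moves that returns the domino to the edge of $o$ gives a permutation in $o\mathcal L_Go$.

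**Lemma 5.1.1.** *Let $G$ be branched. If $G$ is not bipartite, moves realize every permutation of the tokens. If $G$ is bipartite, they realize every permutation preserving the colour classes.*

*Proof.* Call two tokens equivalent if they are equal or their transposition is realizable. This is an equivalence relation. It is independent of the position because moves are reversible, and realizable permutations permute its classes. We use two observations.

(a) If the domino covers $v$, the tokens adjacent to $v$ are equivalent. Indeed, the moves $uv\to va\to vb\to vu$ exchange the tokens at $a$ and $b$.

(b) Taking the domino once round a cycle $C$ shifts the $|C|-2$ tokens of $C$ cyclically by two places. A class containing a token off $C$ is therefore stable under this shift.

Let $y$ have degree at least $3$. Bring the domino to $y$, and let $X$ be the class of the tokens adjacent to $y$. Pivoting about $y$ moves only those tokens. Call a cycle through $y$ *good* if it contains exactly two neighbours of $y$. If we pivot the domino onto a good cycle, then $X$ contains a token on the cycle and a token off it. By (b), $X$ contains the orbit of the former under the shift.

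If $z\neq y$ is not adjacent to $y$, a shortest cycle through $y$ and $z$ is good. So if $G$ is bipartite, $X$ contains all tokens of the colour opposite to $y$. Taking $y$ in each colour class settles this case.

If $G$ is not bipartite, then $y$ lies on an odd cycle by 2-connectivity, and a shortest such cycle $C$ is good. Pivot the domino onto $C$. All tokens on $C$ lie in $X$, and this remains true as the domino moves along $C$.

Let $z\notin C$. Choose a path $P$ through $z$ that meets $C$ only in its two distinct ends $w$ and $w'$. By (a), whenever the domino lies on $C$ and covers an end of $P$, the token of $P$ next to that end lies in $X$.

If $w$ and $w'$ are consecutive on $C$, put the domino on $ww'$ and let $C'$ be the cycle formed by $P$ and $ww'$. Its first and last tokens lie in $X$, and together they meet every orbit of the shift.

Otherwise let $C'$ be the odd cycle formed by $P$ and an arc of $C$, and put the domino on the edge of that arc at $w$. The shift on $C'$ is transitive, and $X$ contains a token on $C'$.

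In both cases $C'$ misses a vertex of $C$, whose token is in $X$. By (b), the token at $z$ is in $X$. ∎

### 5.2 Structure of the loop algebra

**Theorem 5.2.1.** *Let $G$ be branched. If $G$ is not bipartite, put $B=B_n(\delta)$ and $B^-=B_{n-2}(\delta)$. If $G$ is bipartite with classes of sizes $r$ and $s$, put $B=B_{r,s}(\delta)$ and $B^-=B_{r-1,s-1}(\delta)$.*

(i) *A basis of $L_G(\delta)$ consists of $1$ and those diagrams of $B$ that have an edge of $G$ as a block in each row.*

(ii) *The algebra $L_G(\delta)$ is cellular over $\mathbb Z[\delta]$.*

(iii) *If $\delta\in\mathbb C$ and $|\delta|\ge4(\Delta-1)$, then $L_G(\delta)$ is Morita equivalent to $\mathbb C\times B^-$.*

(iv) *Every exceptional value outside $\mathbb Z$ is an algebraic integer, all of whose conjugates have modulus less than $4(\Delta-1)$.*

*Proof.* The graph has two disjoint edges. Let $o$ correspond to one of them. The monoid $o\mathcal L_Go$ contains the element $e_{ij}$ given by the other edge, and by Lemma 5.1.1 it contains all permutation diagrams of $B^-$. These generate all diagrams of $B^-$. Part (i) now follows from Lemma 3.3.1(i).

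Take the table datum of $B$ from [11, Definitions 5.1.2 and 5.2.1]. In rank $n$ replace the group by the trivial group. In lower ranks keep the groups, and keep only the half-diagrams containing an edge of $G$. By (i) this is a subdatum, so it is a table datum for $L_G(\delta)$ [11, Proposition 2.1.5]. Its groups are products of symmetric groups, and Theorem 1.1.2 gives (ii).

Part (iii) follows from Theorem 3.2.1 and Lemma 3.3.1(iii). Finally, $B^-$ is semisimple for $\delta\notin\mathbb Z$ [24, 5]. An exceptional value outside $\mathbb Z$ is therefore a pole of the projector, and (iv) follows as in Theorem 4.3.2. ∎

*Remark 5.2.2.* The exceptional integers of $B^-$ are known [19, 5], as are its decomposition numbers [16, 4]. Part (iii) transfers them to $L_G(\delta)$ outside the disc.

*Remark 5.2.3.* The radius in Theorem 5.2.1 is optimal up to a factor of $2$. The module $W(n-2,\mathrm{triv})$ has a basis $\{h_e:e\in E\}$. The ideal $J$ kills a non-zero vector $\sum c_eh_e$ exactly when $c$ is an eigenvector of the line graph of $G$ with eigenvalue $-\delta$. As in Proposition 4.4.1, such a $\delta$ is exceptional. For the boxes of Example 4.4.2, these values are dense in $[-2(\Delta-1),2]$.

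## References

1. M. Alvarez and P.P. Martin, *A Temperley–Lieb category for 2-manifolds*, arXiv:0711.4777.
2. A. Ambainis, J. Kempe and O. Sattath, *A quantum Lovász local lemma*, arXiv:0911.1696.
3. M. Brannan and B. Collins, *Dual bases in Temperley–Lieb algebras, quantum groups, and a question of Jones*, arXiv:1608.03885.
4. A. Cox and M. De Visscher, *Diagrammatic Kazhdan–Lusztig theory for the (walled) Brauer algebra*, J. Algebra 340 (2011).
5. A. Cox, M. De Visscher, S. Doty and P. Martin, *On the blocks of the walled Brauer algebra*, J. Algebra 320 (2008).
6. S. Dasmahapatra and P. Martin, *On the algebraic approach to cubic lattice Potts models*, arXiv:hep-th/9512093.
7. D. Farley and L. Sabalka, *Discrete Morse theory and graph braid groups*, Algebr. Geom. Topol. 5 (2005).
8. J.E. Goodman, J. Pach and C.K. Yap, *Mountain climbing, ladder moving, and the ring-width of a polygon*, Amer. Math. Monthly 96 (1989).
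9. J.J. Graham and G.I. Lehrer, *Cellular algebras*, Invent. Math. 123 (1996).
10. R.M. Green, *Tabular algebras and their asymptotic versions*, J. Algebra 252 (2002).
11. R.M. Green and P.P. Martin, *Constructing cell data for diagram algebras*, arXiv:math/0503751.
12. T. Halverson and A. Ram, *Partition algebras*, European J. Combin. 26 (2005).
13. O.J. Heilmann and E.H. Lieb, *Theory of monomer-dimer systems*, Comm. Math. Phys. 25 (1972).
14. D. Kornhauser, G. Miller and P. Spirakis, *Coordinating pebble motion on graphs, the diameter of permutation groups, and applications*, Proc. 25th FOCS (1984).
15. P.P. Martin, *The structure of the partition algebras*, J. Algebra 183 (1996).
16. P.P. Martin, *The decomposition matrices of the Brauer algebra over the complex field*, Trans. Amer. Math. Soc. 367 (2015).
17. P. Martin and H. Saleur, *On an algebraic approach to higher dimensional statistical mechanics*, Comm. Math. Phys. 158 (1993).
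18. P. Martin and H. Saleur, *Algebras in higher dimensional statistical mechanics: the exceptional partition (mean field) algebras*, arXiv:hep-th/9302095.
19. H. Rui, *A criterion on the semisimple Brauer algebras*, J. Combin. Theory Ser. A 111 (2005).
20. O. Sattath, S.C. Morampudi, C.R. Laumann and R. Moessner, *When a local Hamiltonian must be frustration-free*, arXiv:1509.07766.
21. A.D. Scott and A.D. Sokal, *The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma*, J. Stat. Phys. 118 (2005).
22. J.B. Shearer, *On a problem of Spencer*, Combinatorica 5 (1985).
23. A.D. Sokal, *Bounds on the complex zeros of (di)chromatic polynomials and Potts-model partition functions*, Combin. Probab. Comput. 10 (2001).
24. H. Wenzl, *On the structure of Brauer's centralizer algebras*, Ann. of Math. 128 (1988).
25. R.M. Wilson, *Graph puzzles, homotopy, and the alternating group*, J. Combin. Theory Ser. B 16 (1974).
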